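\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{segno}[section]
\renewcommand{\thesegno}{\thesection.\arabic{segno}}
\newcommand{\seg}[2]{\par\bigskip\refstepcounter{segno}\noindent\textbf{(\thesegno) #1.}\label{#2}\par\nobreak\smallskip\noindent\ignorespaces}
\numberwithin{equation}{segno}
\newcommand{\introthm}[2]{\par\medskip\noindent\textbf{#1.}\ {\em #2}\par\medskip}

\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Mss}{\mathcal{M}^{\rm ss}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
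\newcommand{\FF}{\mathbb{F}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}{\{\ ,\ \}}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The singularities of the supersingular locus\\ of the Shimura variety of $\GU(r,s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.}
Vollaard and Wedhorn proved that the supersingular locus $\Mss$ of the Shimura variety of $\GU(1,n-1)$ at an odd inert prime is locally a complete intersection. We decide this question for every signature $(r,s)$: the scheme $\Mss$ is locally a complete intersection if and only if $\min(r,s)=1$ or $(r,s)=(2,2)$. In all other signatures, with the possible exception of $(3,3)$, it does not even satisfy Serre's condition $(S_2)$. We also show that in every signature the singular points of $\Mss$ are exactly the points with more than one branch.

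\section*{Introduction}

Consider a Shimura variety of PEL type whose group is $\GU(r,s)$ over $\mathbb{R}$, where $r,s\geq1$. Let $p>2$ be a prime which is inert in the associated imaginary quadratic field. We take the level to be hyperspecial at $p$ and sufficiently small away from $p$, and we write $\Mss$ for the supersingular locus in the geometric special fibre, with its reduced structure (see Section~\ref{Shim}). It has pure dimension $[rs/2]$ by \cite{Ha}.

For $r=1$, Vollaard and Wedhorn showed that $\Mss$ is locally a complete intersection and that its singular points are those where several branches meet (\cite{VW}~Theorem~F and its proof; the case $s=2$ is due to Vollaard \cite{Vo}). They use the Bruhat-Tits stratification by Deligne-Lusztig varieties, and by \cite{GHN} no such description can be expected when $r,s\geq2$ and $(r,s)\ne(2,2)$. In this paper we determine what becomes of their two assertions in arbitrary signature. The main result is the following (see Theorem~\ref{Global}).

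\introthm{Theorem A}{The scheme $\Mss$ is locally a complete intersection if and only if $\min(r,s)=1$ or $(r,s)=(2,2)$.}

Here the case $\min(r,s)=1$ is the theorem of \cite{VW}. In almost all of the remaining signatures a much weaker property already fails (Theorem~\ref{NotS2}).

\introthm{Theorem B}{Let $r,s\geq2$ and $(r,s)\neq(2,2),(3,3)$. Then $\Mss$ does not satisfy Serre's condition $(S_2)$.}

\introthm{Corollary C}{Let $(r,s)\ne(3,3)$. For $\Mss$ it is equivalent to be locally a complete intersection, to be Gorenstein, to be Cohen-Macaulay, and to satisfy $(S_2)$.}

We do not know whether $\Mss$ is Cohen-Macaulay in signature $(3,3)$. There Theorem~A has a separate proof. The description of the singular points, on the other hand, carries over to all signatures (Theorem~\ref{Smooth}).

\introthm{Theorem D}{Every closed point of $\Mss$ lies on a smooth formal branch. Hence a closed point is singular if and only if $\Mss$ has at least two branches at it.}

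The only new complete intersection can be written down (Proposition~\ref{TwoTwo}).

\introthm{Example E}{In signature $(2,2)$ the complete local ring of $\Mss$ at a superspecial point is $\overline{\FF}_p[[T]]/(\det T,\ \sum T_{ij}^{p+1})$, where $T=(T_{ij})$ is a $2\times2$ matrix of variables.}

We explain the proof of Theorem~B. By $p$-adic uniformization we may work on the reduced scheme $\Sc$ of a Rapoport-Zink space. At a suitable point we divide the components of $\Sc$ into classes, indexed by the isotropic lines of a finite hermitian space, and a remainder. Different classes meet in codimension at least two. The remaining components which meet a class in codimension one all lie in the zero set of one coordinate function $z$. So the rational function which equals $z$ on one class and $0$ elsewhere is regular in codimension one. It cannot be regular at the point, because the tangent spaces of three classes are linearly dependent. The main work is to control the components through the point without knowing their equations. This is done by a rigidity statement (Proposition~\ref{Rigid}), where an ideal is shown to be contained in its own $p^2$-th power.

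The irreducible components and their intersections were described by Howard and Pappas in signature $(2,2)$ \cite{HP}. Signature $(2,n-2)$ was studied by Fox and Imai up to perfection \cite{FI}, building on Xiao and Zhu \cite{XZ}. Fox, Howard and Imai then determined the scheme structure of a dense smooth open subset of each component \cite{FHI}. Our question concerns the points where components meet, and it cannot be answered on the perfection. Singularities of closures of Ekedahl-Oort strata are studied in \cite{KLR}. Of our tools, the special cycles are those of Kudla and Rapoport \cite{KR}. The morphisms $\pi_f$, from which Theorem~D follows quickly, are a moduli version of the reduction to Levi subgroups for affine Deligne-Lusztig varieties \cite{GHKR}. The use of sums of $\tau$-translates of a lattice goes back to \cite{RZ} and \cite{Vo}.

Section~1 sets up the notation. Section~2 treats the cycles attached to isotropic vectors and the smooth locus. Section~3 contains the results on lattices and the rigidity statement. In Section~4 we prove that $(S_2)$ fails, and in Section~5 we deal with the signatures $(2,2)$ and $(3,3)$. Section~6 transfers the results to the Shimura variety.

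\section{The moduli space $\Nc$ and its points}

\seg{Unitary $p$-divisible groups}{Moduli}
Let $k=\overline{\FF}_p$, $W=W(k)$ and $q=p^2$. Let $\sigma$ be the Frobenius of $W$ and let $K\subset W_\QQ$ be the unramified quadratic extension of $\QQ_p$. Until Section~\ref{Shim} we allow $r,s\geq0$, and we set $n=r+s$ and $d=[rs/2]$.

Let $\Nc=\Nc(r,s)$ be the formal scheme over $k$ of unitary $p$-divisible groups of signature $(r,s)$ with a quasi-isogeny of height zero to a fixed supersingular one. In the notation of \cite{VW}~(1.5) this is $\Nc_0\otimes k$. It is formally smooth of dimension $rs$. We put
\[
\Sc=\Sc(r,s)=\Nc_{\rm red}.
\]
This scheme is locally of finite type and its irreducible components are projective (\cite{RZ}~2.32). A \emph{point} is a $k$-valued point, unless it is called generic.

The ring $\Oh_{\Nc,x}$ is the universal deformation ring of $x$ in characteristic $p$. By the uniformization theorem (\cite{RZ}~Theorem~6.30), $\Spec\Oh_{\Sc,x}$ is the reduced locus in $\Spec\Oh_{\Nc,x}$ where the universal deformation is supersingular.

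Composing the $O_K$-action with the nontrivial automorphism of $K$ gives an isomorphism $\Nc(r,s)\cong\Nc(s,r)$, which we call \emph{conjugation}. We write $x_1\oplus x_2$ for the product of two points; signatures add.

\seg{Lattices}{Lattices}
Let $N=N_0\oplus N_1$ be the covariant isocrystal, with operators $\Fc,\Vc$ and alternating form $\langle\ ,\ \rangle$. Put $\tau=p^{-1}\Fc^2$ and $C=N_0^{\tau}$, so that $N_0=C\otimes_KW_\QQ$. Choose $\delta\in O_K^\times$ with $\delta^\sigma=-\delta$ and define on $N_0$
\[
\{v,w\}=p^{-1}\delta\langle v,\Fc w\rangle .
\]
This form is linear in $v$ and $\sigma$-linear in $w$, and
\begin{equation}\label{Sym}
\{w,v\}^\sigma=\{\tau v,w\}.
\end{equation}
It makes $C$ a hermitian space. For a lattice $L$ let $L^\vee=\{v\mid\{v,L\}\subset W\}$.

If $M=M_0\oplus M_1$ is the Dieudonn\'e module of a point $x$, we define lattices $L_j=L_j(x)\subset N_0$ for $j\in\ZZ$ by
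\[
L_0=\Vc M_1,\qquad L_1=M_0,\qquad L_{j+2}=\tau L_j .
\]
Then $L_j^\vee=L_{j+1}$, and $pL_j\subset L_{j\pm1}\subset L_j$ for odd $j$. In particular
\begin{equation}\label{Steps}
p^mL_i\subset L_j\qquad\text{if $j$ is even and $|i-j|\leq2m$.}
\end{equation}
By \cite{Vo}~\S1, where the form is normalized differently, $x\mapsto L_0$ is a bijection onto the set of lattices with $pL_0^\vee\subset L_0\subset L_0^\vee$ and $\dim L_0^\vee/L_0=r$. The space $C$ is determined by the fact that the valuation of its determinant is congruent to $r$ modulo $2$.

We define $O_K$-lattices $\Lambda'(x)\subset\Lambda(x)$ in $C$ by
\[
\Lambda(x)_W=\sum_jL_j,\qquad\Lambda'(x)_W=\sum_jL_{2j}.
\]
By duality $C\cap L_0=\Lambda(x)^\vee$. For a fixed $O_K$-lattice $\Lambda\subset C$, the conditions $\Lambda\subset L_j$ and $L_j\subset\Lambda_W$ are closed on $\Sc$ (\cite{RZ}~2.9). On an irreducible component $Y$ the lattices are bounded, so $\Lambda(x)$ takes only finitely many values. Hence it has a constant value $\Lambda(Y)$ on a dense open subset, and $\Lambda(x)\subset\Lambda(Y)$ for all $x\in Y$.

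\seg{The Hasse-Witt operator}{HW}
The operator $\Fc$ induces a nilpotent operator on $M/\Vc M=\Lie_0\oplus\Lie_1$, with components $h_0\colon\Lie_0\to\Lie_1$ and $h_1\colon\Lie_1\to\Lie_0$. We have $\Lie_0=L_1/L_0$, and $\Fc$ identifies $\Lie_1$ with $L_2/pL_1$. Then
\begin{equation}\label{KerIm}
\begin{gathered}
\Img h_0=(pL_1+pL_3)/pL_1,\qquad\Ker h_1=(L_0\cap L_2)/pL_1,\\
\Coker h_1=L_1/(L_0+L_2).
\end{gathered}
\end{equation}
As $(L_0\cap L_2)^\vee=L_1+L_3$, the maps $h_0$ and $h_1$ have the same rank. They vanish exactly at the superspecial points. We set
\[
a(x)=\dim\Coker h_1,\qquad H=h_1h_0,\qquad H'=h_0h_1 .
\]
Conjugation exchanges $H$ and $H'$. The operator $H$ is induced by $p\tau$, so $H^m\neq0$ if and only if $p^mL_{2m+1}\not\subset L_0$. This is an open condition. Under the perfect pairing $L_1/L_2\times L_1/L_0\to k$ given by $p\form$, the adjoint $H^\dagger$ of $H$ is the operator $p\tau^{-1}$ on $L_1/L_2$. It has the same Jordan type as $H$.

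\seg{Deformations}{Def}
By Grothendieck-Messing theory, lifting a point over a square zero thickening amounts to lifting the degree zero part of its Hodge filtration. Thus
\[
T_x\Nc=\Hom(L_0/pL_1,L_1/L_0).
\]
After choosing a normal decomposition of $M$, the universal deformation is the display with Frobenius $(1+\mathbf{n})\Fc$ (\cite{Zi}~\S2.2). In degree zero $\mathbf n$ is a map from the Hodge part to the Lie part whose entries are the Teichm\"uller lifts of the variables. In degree one it is determined by the polarization.

We make this explicit for a superspecial module. It has a basis $u_i,w_j\in M_0$ and $u_i',w_j'\in M_1$ $(1\leq i\leq r,\ 1\leq j\leq s)$ with
\[
\Fc u_i=u_i',\quad\Fc u_i'=pu_i,\quad\Fc w_j'=w_j,\quad\Fc w_j=pw_j',\quad\langle u_i,u_i'\rangle=\langle w_j',w_j\rangle=\delta ,
\]
where the $n$ summands of rank two are mutually orthogonal. Take $\mathbf nw_j=\sum_i[T_{ij}]u_i$ and $\mathbf nu_i'=\sum_j[T_{ij}]w_j'$. This gives a display over the affine space of $r\times s$ matrices $T$, which is the universal deformation at each of its supersingular points. The matrices of $h_1$, $h_0$ and of the $q$-linear operator $H$ are
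\begin{equation}\label{HMatrix}
T,\qquad{}^tT,\qquad T\cdot{}^tT^{(p)} .
\end{equation}

\seg{Standard points}{Standard}
Let $\kappa\geq1$. We call a point $x$ of signature $(\kappa,s)$ \emph{good} if $H^{\kappa-1}\neq0$ and $\Lambda(x)$ is self-dual for $p^\kappa\form$. We call it \emph{tight} if moreover $p^{\kappa-1}\Lambda(x)\subset L_1$.

Let $m\geq2\kappa-1$ be odd. On the free $W$-module with basis $e_i$ $(i\in\ZZ/m\ZZ)$ put $\tau e_i=e_{i+2}$, and let $\{e_i,e_j\}$ be $p^{-\kappa}$ if $i=j+1$ and $0$ otherwise. Then \eqref{Sym} holds. Set $\eps_i=1$ for $i=1,3,\dots,2\kappa-1$ and $\eps_i=0$ for the other $i$. Define $c_0=\kappa$ and $c_i=\kappa+\eps_i-c_{i-1}$. Explicitly, $c_{2j-1}=\min(j,\kappa)$ and $c_{2j}=\kappa-\min(j,\kappa)$, so that $c_m=c_0$. The lattices
\[
L_0=\bigoplus Wp^{c_i}e_i,\qquad L_1=L_0^\vee=\bigoplus Wp^{\kappa-c_{i-1}}e_i=\bigoplus Wp^{c_i-\eps_i}e_i
\]
define a point $x(\kappa,m)$ of signature $(\kappa,m-\kappa)$.

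\begin{lemma}\label{Std}
The point $x(\kappa,m)$ is good. The point $x(\kappa,2\kappa-1)$ is tight and has $a=1$. The point $x=x(1,3)$ has $a=0$ and $C\cap L_0=C\cap L_1=p\Lambda(x)$.
\end{lemma}

\begin{proof}
We have $0\leq c_i\leq\kappa$ and $e_1\in L_1$, and $\tau$ permutes the $e_i$ transitively. So $\Lambda(x)_W=\bigoplus We_i$. The vector $e_{2\kappa-1}$ lies in $L_{2\kappa-1}$ and $c_{2\kappa-1}=\kappa$, so $H^{\kappa-1}\neq0$. Further $C\cap L_0=p^\kappa\Lambda(x)$ and $C\cap L_1=p^{\kappa-\min c_i}\Lambda(x)$, where $\min c_i$ is $1$ if $m=2\kappa-1$ and $0$ otherwise. Finally $a$ is the number of $i\in\ZZ/m\ZZ$ with $\eps_{i-1}=\eps_i=1$.
\end{proof}

\section{Subschemes of $\Nc$ attached to isotropic vectors}

\seg{Special cycles}{Cycles}
Let $0\neq f\in C$. The Dieudonn\'e modules $Wf\oplus W\Vc^{-1}f$ and $Wf\oplus W\Fc f$ define $p$-divisible $O_K$-modules $\YY_0$ and $\YY_1$, of signatures $(0,1)$ and $(1,0)$, with quasi-homomorphisms to the universal group $X$. Let $\Zc_i(f)\subset\Nc$ be the closed formal subscheme where $\YY_i\to X$ is a homomorphism, and let $Z_i(f)\subset\Sc$ be its reduced subscheme. Its points are those with $f\in L_i$.

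We say that $f$ has \emph{type $0$} at $x$ if $f\in L_0\setminus pL_1$, and \emph{type $1$} if $f\in L_1\setminus L_0$. For every $x$ some multiple $p^jf$ has one of these types. Having type $i$ means that $\YY_i\to X$ is a closed immersion. It defines open subschemes $\Zc_i(f)^\circ$ and $Z_i(f)^\circ$. Conjugation exchanges the two types.

If $f$ has type $0$, then $\{L_j,f\}=W$ for all $j$, and $\lambda_f=\{\ ,f\}$ is a nonzero linear form on $L_0/pL_1$. If $f$ has type $1$, then $\mu_f=p\{\ ,f\}$ is a nonzero linear form on $L_1/L_0$. A homomorphism lifts if and only if it respects the lifted Hodge filtrations. In the two cases this gives
\begin{equation}\label{TanZ}
T_x\Zc_0(f)=\{\phi\mid\phi(f)=0\},\qquad T_x\Zc_1(f)=\{\phi\mid\mu_f\circ\phi=0\}.
\end{equation}

\seg{The morphism $\pi_f$}{Pi}
Now let $f$ be \emph{isotropic}, that is, $f\neq0$ and $\{f,f\}=0$. On $\Zc_i(f)^\circ$ the composite $\YY_i\to X\cong{}^tX\to{}^t\YY_i$ is zero. So $X_f=\Ker(X\to{}^t\YY_i)/\YY_i$ is a unitary $p$-divisible group, and we obtain morphisms
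\[
\pi_f\colon Z_0(f)^\circ\to\Sc(r,s-2),\qquad\pi_f\colon Z_1(f)^\circ\to\Sc(r-2,s).
\]
In particular an isotropic vector can have type $0$ only if $s\geq2$. We write $x_f=\pi_f(x)$. The lattice $L_j(x_f)$ is the image of $L_j\cap f^\perp$ in $f^\perp/W_\QQ f$.

\begin{proposition}\label{PiSmooth}
Let $f$ be isotropic.
\begin{enumerate}
\item[(1)] If $f$ has type $0$ at $x$, then $\pi_f$ is smooth of relative dimension $r$ at $x$. The tangent space of its fibre is $\lambda_f\otimes L_1/L_0$. The operators $H$ of $x$ and of $x_f$ are isomorphic.
\item[(2)] If $f$ has type $1$ at $x$, then $\pi_f$ is smooth of relative dimension $s$ at $x$. The tangent space of its fibre is $\Hom(L_0/pL_1,kf)$. The operators $H'$ of $x$ and of $x_f$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $R'\to R$ be a square zero extension of local Artin $k$-algebras, and take a deformation of $x$ to $R$ inside $\Zc_0(f)$. Let $D$ be the degree zero part of its crystal evaluated at $R'$. It carries the vector $f$ and the linear form $\lambda_f$. Lifts inside $\Zc_0(f)$ correspond to lifts $\mathrm{Fil}\subset D$ of the Hodge filtration which contain $f$. The induced lift of $X_f$ corresponds to $(\mathrm{Fil}\cap\Ker\lambda_f)/R'f$. If the latter is prescribed, it remains to lift one vector of the filtration on which $\lambda_f=1$. This is unobstructed and has $r$ parameters. Hence
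\[
\Oh_{\Zc_0(f),x}=\Oh_{\Nc(r,s-2),x_f}[[t_1,\dots,t_r]],
\]
with the stated relative tangent space. At a point of the spectrum of this ring, $X$ is supersingular if and only if $X_f$ is. By \eqref{Moduli} we get $\Oh_{Z_0(f),x}=\Oh_{\Sc(r,s-2),x_f}[[t_1,\dots,t_r]]$, so $\pi_f$ is smooth. The assertion on $H$ holds because $\Lie_0$ vanishes for $\YY_0$ and ${}^t\YY_0$.

(2) Smoothness and the assertion on $H'$ follow by conjugation. The tangent map of $\pi_f$ is the composition with $\Ker\mu_f\to\Ker\mu_f/kf$, which gives the tangent space of the fibre.
\end{proof}

\seg{The smooth locus}{SmoothLocus}

\begin{theorem}\label{Smooth}
The scheme $\Sc$ has pure dimension $d$. Every point $x$ lies on an irreducible component which is smooth at $x$. Hence $x$ is singular if and only if it lies on at least two irreducible components.
\end{theorem}

\begin{proof}
We use induction on $n$. If $C$ is anisotropic, then $n\leq1$ or $(r,s)=(1,1)$, and $\Sc$ has dimension $0$. Otherwise fix an isotropic $f$. The locally closed subschemes $Z_i(p^jf)^\circ$ cover $\Sc$, and finitely many of them cover a given component. By Proposition~\ref{PiSmooth} and induction they have pure dimension $d$, and each of their points lies on a smooth irreducible locally closed subscheme of dimension $d$. The closure of that subscheme is the required component.
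\end{proof}

In particular, if $f$ is isotropic of type $i$ at $x$, then near $x$ the scheme $Z_i(f)$ is a union of irreducible components of $\Sc$.

\seg{Intersection of two cycles}{Inter}

\begin{lemma}\label{Codim}
Let $f$ be isotropic of type $0$ at $x$, and let $g\in C\cap L_0(x)$. Assume that $\{g,f\}$ has valuation $\iota\in\{0,1\}$. Then
\[
\dim_x\bigl(Z_0(f)\cap Z_0(g)\bigr)\leq d-r+\iota\dim\Ker H .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be a quasi-compact open part of $\pi_f^{-1}(x_f)\cap Z_0(g)$. It suffices to show that $\dim\Phi\leq\iota\dim\Ker H$. We identify $f^\perp/W_\QQ f$ with $N'=f^\perp\cap g^\perp$ and put $L_j'=L_j(x_f)\subset N'$. If $\iota=0$, then $Wf+Wg$ is self-dual, so $L_0(y)=Wf\oplus Wg\oplus L_0'$ for $y\in\Phi$. Thus $\Phi$ is a point.

Let $\iota=1$ and $y\in\Phi$. Since $\{L_0(y),f\}=W$, the lattice $L_0(y)$ contains a vector
\[
v=p^{-1}(g+w)+cf,\qquad w\in N',\ c\in W_\QQ ,
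\]
and $w$ is unique modulo $pL_0'$. From $g\in L_0(y)$ we get $w\in L_0'$. From $\tau v-v\in L_1(y)\cap f^\perp$ we get $\tau w-w\in pL_1'$. In particular $\tau w\in L_0'$. So $w$ lies in the kernel $A$ of the homomorphism of algebraic groups
\[
(L_0'\cap L_{-2}')/pL_0'\to L_0'/pL_1',\qquad w\mapsto w-\tau w .
\]
As $\tau$ has derivative zero, the tangent space of $A$ is $(pL_1'\cap L_{-2}')/pL_0'\cong\Ker H$. Hence $\dim A\leq\dim\Ker H$.

The element $w$ is the class of $-g$ in the subquotient $L_0'/pL_0'$ of $L_0(y)/pL_0(y)$. Therefore $y\mapsto w$ is a morphism from the perfection of $\Phi$ to $A$. We check that its fibres are finite. A representative $w$ determines the images of $L_{-1}(y)$ and $L_0(y)$ in $N_0/W_\QQ f$, and hence by duality $L_0(y)\cap f^\perp$ and $L_1(y)\cap f^\perp$. Then $y$ is determined by $c$ modulo $W$. For two points with the same $w$, the difference $c'$ of their values of $c$ satisfies $\sigma^2(c')-c'\in W$, that is, $c'\in K+W$. Since the lattices are bounded on $\Phi$, this leaves finitely many possibilities.
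\end{proof}

\section{The lattice $\Lambda(x)$}

\seg{Hermitian spaces attached to lattices}{Herm}
An $O_K$-lattice $\Lambda\subset C$ is \emph{$\kappa$-integral} if $(\ ,\ )=p^\kappa\form$ is integral on it. We then let $V_\Lambda$ be the quotient of $\Lambda/p\Lambda$ by the radical of $(\ ,\ )$.

\begin{lemma}\label{Split}
Let $\Lambda$ be $\kappa$-integral.
\begin{enumerate}
\item[(1)] If $\dim V_\Lambda\geq2$, then $\Lambda$ is generated by isotropic vectors.
\item[(2)] On a sublattice with image zero in $V_\Lambda$, the form $p^{\kappa-1}\form$ is integral, and its reduction has rank at most $n-\dim V_\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda^0\perp\Lambda^1$, where $\Lambda^0$ is self-dual of rank $\dim V_\Lambda$ and $(\ ,\ )$ is divisible by $p$ on $\Lambda^1$. In (1), $\Lambda^0$ contains a hyperbolic pair $e,e'$. If $w\in\Lambda$ is orthogonal to both, then $w+e+ce'$ is isotropic for any $c\in O_K$ of trace $-(w,w)$. In (2) the sublattice lies in $p\Lambda^0\perp\Lambda^1$.
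\end{proof}

Suppose that $\kappa\geq1$ and $L_1\subset\Lambda_W$. Then $p^\kappa\Lambda\subset L_j\subset\Lambda_W$ for all $j$. Let $I_j$ be the image of $L_j$ in $V_\Lambda\otimes k$. We have $I_0=0$ if and only if $p^{\kappa-1}\Lambda\subset L_1$. Moreover $(I_i,I_j)=0$ if and only if $p^{\kappa-1}L_i\subset L_{j+1}$. For odd $j$ we obtain from \eqref{Steps} and \eqref{HW}
\begin{equation}\label{Orth}
\begin{gathered}
(I_i,I_j)=0\quad\text{if }|i-j-1|\leq2\kappa-2,\\
(I_{j+2\kappa},I_j)\neq0\iff H^{\kappa-1}\neq0 .
\end{gathered}
\end{equation}

\seg{The width of a point}{Width}
The \emph{width} $\kappa(x)$ is the least $\kappa$ for which $\Lambda(x)$ is $\kappa$-integral. Equivalently, it is the least $\kappa$ with $p^\kappa\Lambda(x)\subset L_0$. Thus $H^m\neq0$ implies $\kappa(x)>m$. Let $\kappa'(x)$ be the width of the conjugate point. Under $\Vc\colon N_1\to N_0$, the lattice and the form of the conjugate point correspond to $\Lambda'(x)$ and $p^{-1}\form$, up to sign and $\sigma$. For a component $Y$ we write $\kappa(Y)$ for the width of its general point. It is the largest width on $Y$.

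For $r=1$ the first bound below is contained in \cite{Vo}~\S2. Related bounds for isogenies to superspecial groups are proved in \cite{ABF}.

\begin{lemma}\label{Bound}
We have $\kappa(x)\leq r$. If some isotropic vector has type $0$ at $x$, then $\kappa(x)\leq s-1$. If some isotropic vector has type $1$ at $x$, then $\kappa'(x)\leq r-1$.
\end{lemma}

\begin{proof}
Take a complete flag of $C$. Let $\eps_i\in\{0,1\}$ be the index of $L_0$ in $L_1$ on the $i$-th graded piece. The word $\eps_1\cdots\eps_n$ has $r$ ones and $s$ zeros. Cut it into maximal blocks of equal letters, and let $m$ be the number of blocks of ones. We claim that $\kappa(x)\leq m$.

Choose a basis $b_i$ of $L_1$ adapted to the flag, with $b_i\in L_0$ if $\eps_i=0$. Then the $p^{\eps_i}b_i$ form a basis of $L_0$. Write $\tau b_j=\sum_{i\leq j}a_{ij}b_i$. Since $\tau L_0\subset L_1$, we have $a_{ij}\in p^{-\eps_j}W$. On the subquotient belonging to a block, $L_0$ is $L_1$ or $pL_1$. There $L_2$ has the same volume as $L_0$ and lies between $pL_1$ and $L_1$, so $L_2=L_0$. Hence $a_{ij}\in W$ if $i$ and $j$ lie in the same block. Let $d_i$ be the number of blocks of ones after the block containing $i$. The estimates show that $\bigoplus Wp^{-d_i}b_i$ is $\tau$-stable, so it contains $\Lambda(x)$. As $m-d_i\geq\eps_i$, its multiple by $p^m$ lies in $L_0$. This proves the claim.

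Clearly $m\leq r$. If $f$ is isotropic of type $0$, take a flag containing $Kf$ and $f^\perp$. The word then begins and ends with $0$, so $m\leq s-1$. The last assertion follows by conjugation.
\end{proof}

\begin{lemma}\label{Rank}
Let $\kappa=\kappa(x)\geq1$. Then $\dim V_{\Lambda(x)}\geq2\kappa-1$. If $H^{\kappa-1}=0$, then $\dim V_{\Lambda(x)}\geq2\kappa+1$.
\end{lemma}

\begin{proof}
The translates $\tau^iI$ of $I=I_1$ span the nonzero nondegenerate space $V_{\Lambda(x)}\otimes k$. By \eqref{Sym}, the set of $i$ with $(\tau^iI,I)\neq0$ is stable under $i\mapsto1-i$. Let $j$ be its least positive element. By \eqref{Orth} we have $j\geq\kappa$, with equality only if $H^{\kappa-1}\ne0$. The $2j-2$ translates preceding $\tau^jI$ are orthogonal to $I$, so their sum does not contain $\tau^jI$. The sequence $0\subset I\subset I+\tau I\subset\cdots$ is constant from its first repetition on. Hence it increases at least $2j-1$ times.
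\end{proof}

We draw two consequences for equal signature.

\begin{corollary}\label{MaxWidth}
Let $r=s\geq2$ and let $Y$ be a component with $\kappa(Y)=r$. Then $\dim V_{\Lambda(Y)}\geq2r-1$, and $H^{r-1}\neq0$ at the general point of $Y$. At all points of $Y$ we have $p^{r-1}\Lambda(Y)\subset L_1$.
\end{corollary}

\begin{proof}
The first two assertions follow from Lemma~\ref{Rank}, as $n=2r$. The lattice $p^r\Lambda(Y)\subset L_0$ is generated by isotropic vectors. By Lemma~\ref{Bound} none of them has type $0$ at a general point. So they lie in $pL_1$, and this is a closed condition.
\end{proof}

\begin{corollary}\label{NoPoint}
Let $r=s\geq4$. There is no point with $\kappa(x)=\kappa'(x)=r-1$.
\end{corollary}

\begin{proof}
Let $x$ be such a point and take $\Lambda=\Lambda(x)$, $\kappa=r-1$. The image $U=\sum_iI_{2i}$ of $\Lambda'(x)_W$ in $V_\Lambda\otimes k$ is totally isotropic, because $\Lambda'(x)$ is $(r-2)$-integral. So $\dim U\leq r$, and $U$ is spanned by any $r$ consecutive spaces $I_{2i}$. By \eqref{Orth} there are $2r-3\geq r$ consecutive ones which are orthogonal to $I_1$. Hence $(U,I_1)=0$. As $U$ is $\tau$-stable, $U=0$.

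By Lemma~\ref{Rank} and Lemma~\ref{Split}~(2), the reduction of $p^{r-2}\form$ on $\Lambda'(x)$ now has rank at most $3$. By Lemma~\ref{Rank} for the conjugate point, this rank is at least $2r-3>3$.
\end{proof}

\seg{Rigidity}{Rigidity}
The condition $p^{\kappa-1}\Lambda\subset L_1$ is closed. In two situations it propagates from a single point.

\begin{proposition}\label{Rigid}
Let $Y$ be an irreducible component of $\Sc$, and put $\Lambda=\Lambda(Y)$ and $\kappa=\kappa(Y)$. Assume that $\kappa\geq2$. Let $x\in Y$ be a point with $H^{\kappa-1}\neq0$ and $p^{\kappa-1}\Lambda\subset L_1(x)$. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $\kappa=r$.
\item[(b)] $r=s=\kappa+1$ and $a(x)=1$.
\end{enumerate}
Then $p^{\kappa-1}\Lambda\subset L_1$ at every point of $Y$.
\end{proposition}

\begin{proof}
It suffices to prove the inclusion along every arc $\Spec k[[t]]\to Y$ centred at $x$. Let $R$ be the perfection of $k[[t]]$. The Dieudonn\'e module over $R$ gives free $W(R)$-modules $L_j\subset\Lambda\otimes W(R)$, compatible with base change. The inclusions and formulas of \eqref{Lattices} and \eqref{HW} hold for them. Let $I_j\subset V_\Lambda\otimes R$ be their images. Let $\mathfrak a\subset R$ be the ideal generated by the coordinates of the elements of $I_0$ in a basis of $V_\Lambda$. It is principal, and it is a proper ideal by hypothesis. We shall show that $\mathfrak a\subset\mathfrak a^q$, which implies $\mathfrak a=0$ as required. Note that the elements of $I_2+I_4+I_6$ have coordinates in $\mathfrak a^q$.

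Choose $v\in L_1$ with $(H^\dagger)^{\kappa-1}v\neq0$ at the closed point. This says that $(v,I_{2\kappa-1})\neq0$ there, so $v$ has nonzero image in $V_\Lambda\otimes k$. We claim that this image spans $I_1(x)$, and that
\begin{equation}\label{Span}
I_0\subset I_1\subset Rv+R\tau v+R\tau^2v+I_2+I_4+I_6 .
\end{equation}

In case (a), $H^\dagger$ has a single Jordan block at the closed point. By Nakayama's lemma $L_1=W(R)v+L_2+pL_{-1}$. So $I_1=Rv+I_2$, and the claim follows.

In case (b), the module $L_1/(L_0+L_2)$ is cyclic. It is generated by $v$, because $I_0$ and $I_2$ vanish at the closed point. Thus
\begin{equation}\label{Cyclic}
I_1=Rv+I_0+I_2 .
\end{equation}
At both points of $\Spec R$ we have $H^{r-2}\neq0$ and $H^{r-1}=0$. So $H$ and $H^\dagger$ have Jordan type $(r-1,1)$ and corank $2$. The maps $h_0,h_1$ have corank at most $1$. Therefore they have corank exactly $1$ at both points, and $\Ker h_1\subset\Img h_0$ at both points. As all ranks are constant, the kernels and images of these maps are direct summands and commute with base change. So $\Ker h_1\subset\Img h_0$ over $R$. By \eqref{KerIm}, translated by $\tau$, this reads
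\[
L_2\cap L_4\subset pL_3+pL_5 .
\]
If $u\in L_1$ represents an element of $\Ker H^\dagger$, then $pu\in L_2\cap L_4$, and hence $u\in L_3+L_5$. The Jordan type and Nakayama's lemma show that $L_1/L_2$ is generated by $v$, $\Img H^\dagger$ and $\Ker H^\dagger$. Consequently $I_1\subset Rv+I_2+I_3+I_5$. Applying $\tau$ and $\tau^2$ to \eqref{Cyclic} gives \eqref{Span}.

By \eqref{Orth} and the claim there is $w\in L_{1-2\kappa}$ such that $(v,w)$ is a unit. For $m=0,1,2$ consider the linear form $\xi_m=(\ ,\tau^mw)$ on $V_\Lambda\otimes R$. The value $\xi_m(\tau^mv)$ is a unit. Since $\kappa\geq2$, the first line of \eqref{Orth} shows that $\xi_m$ vanishes on $I_i$ for $0\leq i\leq2m$. Now write an element of $I_0$ as
\[
c_0v+c_1\tau v+c_2\tau^2v+y,\qquad y\in I_2+I_4+I_6 .
\]
Applying $\xi_2$, $\xi_1$ and $\xi_0$ in turn gives $c_2,c_1,c_0\in\mathfrak a^q$. Hence $\mathfrak a\subset\mathfrak a^q$.
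\end{proof}

\section{The failure of Serre's condition}

\seg{The test points}{Test}
We consider a point $x=x_1\oplus x_2$ of $\Sc(r,s)$ in one of two cases.
\begin{enumerate}
\item[(I)] $r\geq2$, the point $x_2$ has signature $(0,2)$ or $(0,3)$, and $x_1$ is tight. We set $\kappa=r$ and $\iota=0$.
\item[(II)] $r=s\geq4$, $x_1=x(r-1,2r-3)$ and $x_2=x(1,3)$. We set $\kappa=r-1$ and $\iota=1$.
\end{enumerate}
In both cases $H^{\kappa-1}\neq0$ at $x$. In case (II) we have $a(x)=1$ and $\dim\Ker H=2$ by Lemma~\ref{Std}.

Write $C=C_1\perp C_2$. The lattice $\Lambda_1=\Lambda(x_1)$ is self-dual for $p^\kappa\form$, and its rank is at least $3$ by Lemma~\ref{Rank}. The lattice $\Gamma=C_2\cap L_0=C_2\cap L_1$ has rank $2$ or $3$ and is self-dual for $p^{-\iota}\form$. We fix a vector
\[
e\in p^{\kappa-1}\Lambda_1\setminus p^\kappa\Lambda_1 .
\]
It has type $1$ at $x$, because $x_1$ is tight and $C_1\cap L_0=p^\kappa\Lambda_1$.

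Let $\Sigma$ be the set of isotropic vectors of type $0$ at $x$. Each $f\in\Sigma$ has the form $f_1+f_2$ with $f_1\in p^\kappa\Lambda_1$ and $f_2\in\Gamma\setminus p\Gamma$. On $p^\kappa\Lambda_1$ the form is divisible by $p^\kappa$, and $\kappa>\iota$. So $f_2$ spans an isotropic line $[f]$ of $\Gamma/p\Gamma$.

\begin{lemma}\label{Classes}
If $f,g\in\Sigma$ and $[f]\neq[g]$, then $\dim_x(Z_0(f)\cap Z_0(g))\leq d-2$.
\end{lemma}

\begin{proof}
In a nondegenerate space of dimension at most $3$, distinct isotropic lines are not orthogonal. So $\{g,f\}$ has valuation $\iota$. Lemma~\ref{Codim} gives the bound $d-r$ in case (I) and $d-r+2$ in case (II).
\end{proof}

\seg{The components through a test point}{Comp}

\begin{proposition}\label{Tricho}
Every irreducible component $Y$ through $x$ has one of the following properties.
\begin{enumerate}
\item[(1)] $Y\subset Z_0(f)$ for some $f\in\Sigma$.
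\item[(2)] $Y\subset Z_1(e)$.
\item[(3)] $\dim_x(Y\cap Z_0(f))\leq d-2$ for all $f\in\Sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Lambda=\Lambda(Y)$. It contains $\Lambda_1$, and $\kappa\leq\kappa(Y)\leq r$ by Lemma~\ref{Bound}. It is generated by isotropic vectors, by Lemmas~\ref{Rank} and~\ref{Split}.

Assume first that $\kappa(Y)=\kappa$. Then $p^\kappa\Lambda\subset L_0$ on $Y$. If $p^\kappa\Lambda$ meets $\Sigma$, then (1) holds. Otherwise $p^\kappa\Lambda\subset pL_1(x)$. Proposition~\ref{Rigid} then gives $p^{\kappa-1}\Lambda\subset L_1$ on $Y$, so (2) holds.

It remains to treat case (II) with $\kappa(Y)=r$, and we prove (3). Suppose that $p^{r-1}\Lambda\subset L_0(x)$. Then $\Lambda(x)$ has image zero in $V_\Lambda$. By Corollary~\ref{MaxWidth} and Lemma~\ref{Split}~(2), the reduction of $p^{r-1}\form$ on $\Lambda(x)$ has rank at most $1$. This is false, since $\Lambda_1\subset\Lambda(x)$. So there is an isotropic $g\in p^{r-1}\Lambda$ outside $L_0(x)$. By Corollary~\ref{MaxWidth} it has type $1$ at $x$, and $Y\subset Z_1(g)$.

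Suppose that $D\subset Y\cap Z_0(f)$ is irreducible of dimension $d-1$ and contains $x$, where $f\in\Sigma$. We restrict to a neighbourhood of $x$ on which $H^{r-2}\neq0$ and on whose intersections with $Z_0(f)$ and $Z_1(g)$ the vectors $f$ and $g$ keep their types. The fibre of $\pi_g$ through $x$ is smooth of dimension $s$. By Proposition~\ref{PiSmooth}~(2) and \eqref{TanZ} it is not tangent to $\Zc_0(f)$. So it meets $D$ in dimension at most $s-1$ at $x$. Hence $\pi_g(D)$ has dimension at least $d-s=\dim\Sc(r-2,s)$, and it is dense in $\pi_g(Y)$.

At the general point of $Y$ we have $H^{r-1}\neq0$, and therefore $(H')^{r-2}\neq0$. Since $H'$ depends only on the image under $\pi_g$, there is a point $y\in D$ with $(H')^{r-2}\neq0$. Thus $\kappa(y)$ and $\kappa'(y)$ are at least $r-1$. They are at most $r-1$ by Lemma~\ref{Bound}, applied to $f$ and $g$. This contradicts Corollary~\ref{NoPoint}.
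\end{proof}

\seg{A function which does not extend}{Function}

\begin{proposition}\label{TestS2}
The local ring $\Oc_{\Sc,x}$ does not satisfy $(S_2)$.
\end{proposition}

\begin{proof}
Choose isotropic $f',f''\in\Gamma$ with $\{f',f''\}=p^\iota\delta$. Then $f=f'+f''$ is isotropic too. The three vectors lie in $\Sigma$ and define distinct lines. Let $S'$ be the union of those components through $x$ which lie in $Z_0(g)$ for some $g\in\Sigma$ with $[g]=[f]$. Let $S''$ be the union of the other components through $x$. By the remark after Theorem~\ref{Smooth} and by Lemma~\ref{Classes}, near $x$ we have
\[
Z_0(f)\subset S',\qquad Z_0(f')\cup Z_0(f'')\subset S'' .
\]
Choose $v\in L_1/L_0$ with $\mu_e(v)\neq0$, and put $\phi_g=\lambda_g\otimes v$ for $g\in\Sigma$. By Proposition~\ref{PiSmooth}, $\phi_g$ is tangent to $Z_0(g)$. Hence
\begin{equation}\label{Dependent}
\phi_f\in T_xS',\qquad\phi_f=\phi_{f'}+\phi_{f''}\in T_xS'' .
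\end{equation}
By \eqref{TanZ}, $\phi_f$ is not tangent to $Z_1(e)$. So there is $z\in\Oc_{\Sc,x}$ which vanishes on $Z_1(e)$ and satisfies $dz(\phi_f)\neq0$.

Let $z'$ be the element of the total ring of fractions which is $z$ on $S'$ and $0$ on $S''$. Let $\mathfrak p$ be a prime of height one. If $\mathfrak p$ does not lie on $S'$, then $z'=0$ near $\mathfrak p$. If it does, then every component of $S''$ through $\mathfrak p$ lies in $Z_1(e)$, by Proposition~\ref{Tricho} and Lemma~\ref{Classes}. In that case $z'=z$ near $\mathfrak p$. Thus $z'$ is regular in codimension one.

Condition $(S_2)$ would give $z'\in\Oc_{\Sc,x}$. The first relation in \eqref{Dependent} would then give $dz'(\phi_f)\neq0$, and the second $dz'(\phi_f)=0$.
\end{proof}

\begin{theorem}\label{NotS2}
Let $r,s\geq2$ and $(r,s)\neq(2,2),(3,3)$. Then $\Sc(r,s)$ does not satisfy $(S_2)$.
\end{theorem}

\begin{proof}
For $r=s$ we are in case (II). By conjugation we may therefore assume that $r<s$. We show that $(S_2)$ fails at every point $x=x_1\oplus x_2$ where $x_1$ is good and $x_2$ has signature $(0,j)$ with $j\in\{2,3\}$. Such points exist: choose $j$ with $n-j$ odd and take $x_1=x(r,n-j)$.

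We use induction on $s$. If $x_1$ is tight, we are in case (I). Otherwise some isotropic $f\in p^r\Lambda(x_1)$ has type $0$ at $x$, by Lemma~\ref{Split}~(1). For every component $Y$ through $x$ the lattice $\Lambda(Y)$ is $r$-integral and contains $\Lambda(x_1)$. Hence $Y\subset Z_0(f)$. So $\Sc=Z_0(f)$ near $x$, and $\Sc$ is smooth over $\Sc(r,s-2)$ at $x$. Condition $(S_2)$ descends along flat local homomorphisms, and $x_f=(x_1)_f\oplus x_2$. It thus remains to see that $(x_1)_f$ is good.

The operator $H$ is unchanged. Let now $L_j=L_j(x_1)$, and choose $w\in L_0$ with $\{w,f\}=1$. Then $L_1=(L_1\cap f^\perp)+Ww$ and $\tau w-w\in L_1\cap f^\perp$. It follows that
\[
\Lambda(x_1)_W\cap f^\perp=\sum_i\tau^i(L_1\cap f^\perp).
\]
So $\Lambda((x_1)_f)$ is the image of $\Lambda(x_1)\cap f^\perp$, which is self-dual for $p^r\form$.
\end{proof}

\section{The signatures $(2,2)$ and $(3,3)$}

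\seg{Signature $(2,2)$}{Sig22}

\begin{proposition}\label{TwoTwo}
The scheme $\Sc(2,2)$ is locally a complete intersection. At a superspecial point its complete local ring is $k[[T]]/(\det T,\sum T_{ij}^{p+1})$.
\end{proposition}

\begin{proof}
On $\Sc$ the operator $H$ is nilpotent and $h_0,h_1$ have equal rank, so $\det h_1=0$. Suppose that $h_1$ has rank $1$ at $x$. Then $\Fc$ embeds $\Ker h_1$ into $L_0/pL_1$, on which the map $\mathbf n$ of \eqref{Def} is arbitrary. So $\det h_1$ has nonzero differential. Thus $\Spec\Oh_{\Sc,x}$ is a reduced divisor in a regular scheme of dimension $3$.

At a superspecial point we use \eqref{HMatrix}. If $\det T=0$, write $T=w\cdot{}^tv$ with column vectors $v,w$. Then $H$ is nilpotent if and only if
\[
(v_1^{p+1}+v_2^{p+1})(w_1^{p+1}+w_2^{p+1})=\sum T_{ij}^{p+1}
\]
vanishes. This equation defines $2(p+1)$ distinct reduced lines on $\mathbb P^1\times\mathbb P^1$. So the complete intersection in the statement is a reduced union of $2(p+1)$ planes, and it contains $\Spec\Oh_{\Sc,x}$. There are $p+1$ rational isotropic lines in each of $L_0/pL_1$ and $L_1/L_0$. Lifting them to isotropic vectors, we obtain from Proposition~\ref{PiSmooth} $2(p+1)$ branches of $\Sc$ with distinct tangent planes. Hence the two schemes are equal.
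\end{proof}

\seg{A point of signature $(2,3)$}{Sig23}
For $r=s=3$ the bound of Lemma~\ref{Codim} is too weak for the argument of Section~4. We use instead a second singularity of $\Sc(2,3)$.

\begin{proposition}\label{TwoThree}
There is a point $x$ at which $\Sc(2,3)$ is not a complete intersection and such that $(H')^2\neq0$ at the generic point of every component through $x$.
\end{proposition}

\begin{proof}
\emph{Step 1: the point.} We use the family of \eqref{Def} in signature $(2,3)$. After an $\FF_q$-linear change of the first two columns, the entries of $H$ are
\[
H_{ij}=T_{i1}T_{j2}^p+T_{i2}T_{j1}^p+T_{i3}T_{j3}^p,\qquad
T=\begin{pmatrix}1+t_1&\xi_1&\eta_1\\ t_2&\xi_2&\eta_2\end{pmatrix}.
\]
Let $x$ be the fibre at $t=\xi=\eta=0$. It is the sum of a group $x_0$ of signature $(1,2)$ with $H=0$ and $h_1\neq0$, a group of signature $(1,0)$, and a group of signature $(0,1)$. In signature $(1,2)$ a group without \'etale part is supersingular \cite{BW}. So we may view $x$ as a point of $\Sc(2,3)$, and $\Oh_{\Nc,x}=k[[t,\xi,\eta]]$.

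The point $x_0$ has width $1$ and is not superspecial. Hence all inclusions in $\Lambda(x_0)_W^\vee\subset L_0(x_0)\subset L_1(x_0)\subset\Lambda(x_0)_W$ are strict, and $\Lambda(x_0)^\vee=p\Lambda(x_0)$. Therefore
\[
\Lambda(x)=\Lambda\perp O_Kw,\qquad\Lambda=\Lambda(x_0)\perp O_Ku,
\]
where $\{w,w\}$ is a unit and $\Lambda$ has rank $4$ and is self-dual for $(\ ,\ )=p\form$. Write $V=\Lambda/p\Lambda=V_0\perp\FF_qu$. In $V_k$ the lattice $L_0$ defines a line $\ell\subset V_{0,k}$, and $L_1$ defines the hyperplane
\[
P=\{y\mid(y,\ell)=0\}=\ell+\tau\ell+ku .
\]
The translates of $\ell$ span $V_{0,k}$. So the only rational vectors of $P$ are the multiples of $u$, and none of these is isotropic.

\emph{Step 2: the components.} The space $V$ has $\nu=(p+1)(p^3+1)$ totally isotropic planes $U$. Lift each to a totally isotropic summand of $\Lambda$ with basis $e,g$, and put $f=pe$. Since $e\notin P$, the vector $f$ has type $0$ at $x$. For the same reason $L_1(x_f)$ is spanned by $w$ and $\Lambda\cap e^\perp$, so $g$ has type $1$ at $x_f$. By Proposition~\ref{PiSmooth}, $Y_U=\pi_f^{-1}(Z_1(g))$ is smooth of dimension $3$ near $x$.

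Every component $Y$ through $x$ agrees near $x$ with some $Y_U$. Indeed, $p\Lambda(Y)$ is integral for $\form$ by Lemma~\ref{Bound}. As the determinant of $C$ has even valuation, it lies in a self-dual lattice $\Gamma$. By duality $\Gamma\subset\Lambda\perp p^{-1}O_Kw$, and integrality forces $\Gamma\subset\Lambda\perp O_Kw$. So $\Gamma$ is the sum of $O_Kw$ and the preimage in $\Lambda$ of some $U$. On $Y$ we have $p\Gamma\subset L_0$. Thus $Y\subset Z_0(f)$, and $pg\in L_0(y_f)$ for $y\in Y$ near $x$. In signature $(2,1)$ no isotropic vector has type $0$. Hence $g\in L_1(y_f)$, as claimed.

\emph{Step 3: the tangent directions.} The reflection in $w$ acts by $\eta\mapsto-\eta$ and preserves $Y_U$. Its $(-1)$-eigenspace in $T_x\Nc$ is $\Hom(kw,L_1/L_0)=P/\ell$. Up to scalars, $\eta_1$ and $\eta_2$ are the coordinates on it along $\tau\ell$ and $u$. By Proposition~\ref{PiSmooth}, $T_xY_U$ meets this eigenspace in the image of the line $U_k\cap P$.

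This line is not rational, by Step~1. So it determines $U$, and it differs from the rational line $(U\cap V_0)_k$. If $l$ spans $\ell$, it is therefore spanned by a vector $u+c\,\tau l+c'l$. Isotropy reads
\[
(u,u)+c'c^p(l,\tau l)=0 .
\]
Hence $c\neq0$, and $c$ determines $c'$ and $U$.

The fixed locus of the reflection in $Y_U$ is a smooth surface on which $\eta_1=\eta_2=0$ and $H$ is nilpotent. On it the second row of $T$ is a multiple of the first, by a factor vanishing at $x$. Nilpotence then gives $H_{11}=0$, and so $\xi_1=\xi_2=0$. The surface is thus the $t$-plane. Consequently $t_1=t_2=0$ cuts out on $Y_U$ a smooth formal curve $\gamma_U$. The function $\eta_2$ is a uniformizer on it, and $\eta_1=c_U\eta_2+\cdots$ with pairwise distinct $c_U\in k^\times$. At the generic point of $\gamma_U$ the matrix $T$ has rank $2$ and $H\neq0$. Hence $(H')^2=h_0Hh_1\neq0$, which proves the second assertion.

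\emph{Step 4: the equations of the curves.} Put $t_1=t_2=0$. We use the coordinates $\eta=\eta_2$, $\theta=\eta_1-\eta_1^q$, $y=H_{11}=\xi_1+\xi_1^p+\eta_1^{p+1}$ and $z=H_{21}=\xi_2+\eta_2\eta_1^p$. Then
\[
H=\begin{pmatrix}y&z^p+\eta^p\theta\\ z&\eta^{p+1}\end{pmatrix},\qquad\Delta:=\det H=y\eta^{p+1}-z^{p+1}-z\eta^p\theta .
\]
Let $I\subset k[[y,z,\eta,\theta]]$ be the ideal of the reduced union of the $\gamma_U$. It contains $\Delta$. Put $A=k[[y,z,\eta,\theta]]/(\Delta)$ and $B=k[[\alpha,\beta,\eta]]$. The substitution
\[
y=\alpha\beta,\qquad z=\eta\beta,\qquad\theta=\alpha-\beta^p
\]
makes $B$ the normalization of $A$: both rings are free of rank $p+1$ over $k[[y,\eta,\theta]]$, and they agree after inverting $\eta$. Over $B$ we have $H={}^t(\alpha,\eta)\cdot(\beta,\eta^p)$. Each $\gamma_U$ lifts to $\Spec B$, and nilpotence of $H$ shows that
\[
G=\alpha^q\beta+\eta^{p+q}
\]
vanishes on it. So on $\gamma_U$ we have $\alpha=c_U\eta+\cdots$ and $\beta=-c_U^{-q}\eta^p+\cdots$.

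Give $\alpha,\beta,\eta$ the weights $1,p,1$. Then $G$ is irreducible and homogeneous of weight $p+q$. We claim:
\begin{equation}\label{High}
\parbox{0.82\textwidth}{If $\varphi\in B$ vanishes on all $\gamma_U$, then modulo $G$ it is congruent to a series all of whose terms have weight greater than $p^3+1$.}
\end{equation}
To see this we may assume that the initial form of $\varphi$, of weight $m$ say, is not divisible by $G$. Its value at $(c,-c^{-q},1)$ is then a nonzero Laurent polynomial in $c$, with exponents between $-q[m/p]$ and $m$. It has the $\nu$ nonzero roots $c_U$. Hence $m+q[m/p]\geq\nu=p^4+p^3+p+1$, and this forces $m>p^3+1$.

\emph{Step 5: the contradiction.} Suppose that $\Sc(2,3)$ is a complete intersection at $x$. Then so is its intersection with $t_1=t_2=0$. This curve is generically reduced by Step~3, hence reduced. So $I$ has three generators.

We may take $\Delta$ as one of them. Otherwise $\Delta\in(y,z,\eta,\theta)I$, and restriction to the $z$-axis shows that some $\varphi\in I$ contains a monomial $z^j$ with $1\leq j\leq p$. By \eqref{High}, the part of weight at most $p+q$ of the image of $\varphi$ in $B$ is a scalar multiple of $G$. So the monomials $\eta^p\alpha$ and $\eta^j\beta^j$ do not occur in that image. The first of them can only come from $\eta^p\theta$, which therefore does not occur in $\varphi$. The second can then only come from $z^j$. This is a contradiction.

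Thus $IA=(\varphi_1,\varphi_2)$ for a regular sequence $\varphi_1,\varphi_2$ of $A$. The ring $A$ is Gorenstein and $B$ is a maximal Cohen-Macaulay $A$-module. So the conductor $\mathfrak c=\Hom_A(B,A)$ is a canonical module of $B$, say $\mathfrak c=\omega B$, and $\Hom_A(B,A/IA)=\mathfrak c/I\mathfrak c$ (\cite{BH}~3.3.3 and 3.3.7). Multiplication by $\omega G$ sends $B$ into $IA$, because $G$ vanishes on the curves. Hence $\omega G\in I\mathfrak c$, that is, $G\in IB$.

By \eqref{High} the $\varphi_i$ have no terms of weight less than $p+q$. So in an expression $G=b_1\varphi_1+b_2\varphi_2$ one of the $b_i$ is a unit. Therefore $IB=(G,\varphi)$, where all terms of $\varphi$ have weight greater than $p^3+1$. The elements $\varphi_1,\varphi_2,\eta$ are a system of parameters, and $A$ and $B$ are Cohen-Macaulay $A$-modules of rank one. Comparing lengths, we get
\begin{align*}
\nu&=\operatorname{length}A/(I,\eta)=\operatorname{length}B/(G,\varphi,\eta)\\
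&=q\,\ord_\beta\varphi(0,\beta,0)+\ord_\alpha\varphi(\alpha,0,0)>(p+1)(p^3+1)=\nu .
\end{align*}
This is absurd.
\end{proof}

\seg{Signature $(3,3)$}{Sig33}

\begin{lemma}\label{RegSmooth}
A point $y$ of $\Sc(3,3)$ with $H^2\neq0$ or $(H')^2\neq0$ is smooth.
\end{lemma}

\begin{proof}
By conjugation assume that $H^2\neq0$, so that $\kappa(y)=3$. By Lemmas~\ref{Rank} and~\ref{Split} there is an isotropic $g\in p^2\Lambda(y)$ outside $L_0(y)$. By Corollary~\ref{MaxWidth} every component through $y$ lies in $Z_1(g)$. Hence near $y$ the scheme $\Sc(3,3)$ is smooth over $\Sc(1,3)$. The point $y_g$ has $H'\neq0$, so it is not superspecial. It is therefore a smooth point of $\Sc(1,3)$ by \cite{VW}~Example~G.
\end{proof}

\begin{theorem}\label{ThreeThree}
The scheme $\Sc(3,3)$ is not locally a complete intersection.
\end{theorem}

\begin{proof}
Let $\tilde x$ be the sum of the point $x$ of Proposition~\ref{TwoThree} and a point of signature $(1,0)$. Let $\rho$ be the automorphism which is $1$ on the first summand and $-1$ on the second. It acts on $R=\Oh_{\Nc(3,3),\tilde x}$, and as $p>2$ its fixed scheme is $\Spec\Oh_{\Nc(2,3),x}$.

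Suppose that the ideal of $\Sc(3,3)$ in $R$ is generated by a regular sequence $\varphi_1,\dots,\varphi_5$. We may take the $\varphi_i$ to be eigenvectors of $\rho$. Let $c$ be the number of invariant ones. The others vanish on the fixed scheme. So these $c$ functions define a subscheme $S$ of $\Spec\Oh_{\Nc(2,3),x}$ with $S_{\rm red}=\Spec\Oh_{\Sc(2,3),x}$.

Let $\mathfrak p$ be a generic point of $S$. By Proposition~\ref{TwoThree} and Lemma~\ref{RegSmooth}, it lies over the smooth locus of $\Sc(3,3)$. Hence the $\varphi_i$ are part of a regular system of parameters of $R_{\mathfrak p}$. Since $\rho$ acts trivially on the residue field, the system can be completed by eigenvectors. The fixed scheme is cut out by its anti-invariant members. So $S$ is regular at $\mathfrak p$, of codimension $c$ in the fixed scheme. Thus $S$ is a generically reduced complete intersection, and hence it is reduced. This contradicts Proposition~\ref{TwoThree}.
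\end{proof}

\section{The supersingular locus of the Shimura variety of $\GU(r,s)$}\label{Shim}

\seg{Uniformization}{Unif}
Fix a PEL datum as in \cite{VW}~(5.1), of signature $(r,s)$ with $r,s\geq1$, unramified at the inert prime $p>2$. Let the level $C^p$ be contained in a principal congruence subgroup of level at least $3$ and prime to $p$. Let $\mathcal M$ be the associated moduli scheme of abelian varieties \cite{Ko}, and let $\Mss$ be the reduced supersingular locus of $\mathcal M\otimes k$.

By \cite{RZ}~Theorem~6.30, in the form given in \cite{VW}~(5.4), finitely many copies of the reduced Rapoport-Zink space map onto $\Mss$, and this map induces isomorphisms on complete local rings. That space is a disjoint union of copies of $\Sc(r,s)$ (\cite{VW}~(1.5) and Proposition~1.1). So $\Mss$ and $\Sc(r,s)$ have the same complete local rings at closed points.

\seg{The local structure of $\Mss$}{Local}

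\begin{theorem}\label{Global}
\begin{enumerate}
\item[(1)] The scheme $\Mss$ is locally a complete intersection if and only if $\min(r,s)=1$ or $(r,s)=(2,2)$.
\item[(2)] If $r,s\geq2$ and $(r,s)\neq(2,2),(3,3)$, then $\Mss$ does not satisfy $(S_2)$.
\item[(3)] Every closed point of $\Mss$ lies on a smooth formal branch. It is a smooth point if and only if there is no other branch.
\end{enumerate}
\end{theorem}

\begin{proof}
For schemes locally of finite type over $k$, all these properties can be read off from the complete local rings at closed points. By \eqref{Unif} we may replace $\Mss$ by $\Sc(r,s)$. Then (2) is Theorem~\ref{NotS2}, and (3) follows from Theorem~\ref{Smooth}. The condition in (1) is sufficient by \cite{VW}~Theorem~F, conjugation and Proposition~\ref{TwoTwo}. It is necessary by (2) and Theorem~\ref{ThreeThree}.
\end{proof}

This proves Theorems~A, B and~D. Corollary~C follows, because each of its four properties implies the next one.

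\end{document}
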